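\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\B}{\{0,1\}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\TWO}{\mathbf{2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\id}{\mathrm{id}}

\title{Isomorphic automata networks and the complete digraph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automata network is a map $f:Q^n\to Q^n$, where $Q$ is an alphabet with $q$ letters, and its interaction graph records on which inputs each of the $n$ outputs depends. Bridoux, Perrot, Picard Marchetto and Richard showed that, for $n\geq 5$ or $q\geq 3$, every automata network other than the identity and the constants is isomorphic to one whose interaction graph is complete. We give a short proof of this theorem. In the Boolean case, which is the difficult one, we replace the case analysis on the dynamics by a single matrix over $\F_2$: exchanging two labels makes the matrix non-zero, and a linear change of coordinates then creates all the arcs. The proof also covers Boolean networks with four components, a case that had been left open.
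\end{abstract}

\section{Introduction}

Let $Q$ be an alphabet with $q$ letters. An \emph{automata network} with $n$ components is a map $f=(f_1,\dots,f_n)$ from $Q^n$ to itself, regarded as a dynamical system; it is \emph{Boolean} when $q=2$. We write $F(n,q)$ for the set of these maps. The \emph{interaction graph} $G(f)$ has vertices $1,\dots,n$, and it has an arc from $j$ to $i$ when changing $x_j$ alone can change $f_i(x)$. Networks $f$ and $h$ are \emph{isomorphic}, written $f\sim h$, when $h=\pi\circ f\circ\pi^{-1}$ for a permutation $\pi$ of $Q^n$.

\medskip
Much work has been devoted to deducing dynamical properties of $f$ from $G(f)$; see \cite{G20}. To measure how far this can go, Picard Marchetto and Richard \cite{PR21} introduced the set
\[
\G(f)=\{G(h)\mid h\sim f\},
\]
which was studied further in \cite{BPPR23,BPR24}. Let $K_n$ be the digraph with all $n^2$ possible arcs, loops included. The first theorem of Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR23} asserts that, if $n\geq 5$ or $q\geq 3$, then $K_n\in\G(f)$ unless $f$ is constant ($f=\cst$) or the identity ($f=\id$). Its Boolean case first appeared in \cite{PR21}, where $n=4$ was left open. We give a short proof, which includes this value.

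\begin{theorem}\label{thm:complete}
Suppose that $n,q\geq 2$, and that $n\geq 4$ or $q\geq 3$. Then $K_n\in\G(f)$ for every $f\in F(n,q)$ with $f\neq\cst,\id$.
\end{theorem}

The proofs in \cite{PR21,BPPR23} look for a small pattern in the dynamics and label it so that every arc has an explicit witness. With three letters this is easy, and our treatment of $q\geq 3$ is a condensed form of the argument of \cite[Section~2.1]{BPPR23}. With two letters it takes six lemmas \cite[Section~2.2]{BPPR23}. One distinguishes networks with many fixed points, with many limit cycles of length at least three, and with a large independent set. The last case splits again according to the size of the image of this set, and requires a packing of trees in the hypercube.

\medskip
For $q=2$ we do not look for witnesses. We use instead the matrix
\[
M(f)=\sum_{x\in\F_2^n}f(x)\,x^\T
\]
over $\F_2$. A single non-zero entry of this matrix forces $n-1$ arcs, and the matrix behaves as a bilinear form under linear changes of coordinates. Consequently, we only have to label four configurations by hand, whatever $n$ and $f$ are. The link between entries and arcs is a variant of the classical fact that a Boolean function taking the value $1$ an odd number of times depends on all its inputs; see \cite[Lemma~3.1]{ZA25}, where it is applied to interaction graphs. The parities on the diagonal of $M(f)$ also occur in the nice sets of \cite{PR21} and the nice partitions of \cite{BPPR23}, where they serve to remove arcs.

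\medskip
Section~\ref{sec:complete} contains the proof of Theorem~\ref{thm:complete}, which needs only elementary linear algebra. Section~\ref{sec:concluding} collects three remarks.

\paragraph{Notations and terminologies}
We take $Q=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. A \emph{configuration} is a member of $Q^n$. The constant configurations are $\ZERO,\ONE,\TWO,\dots$, and $e_j$ has a $1$ in component $j$ and $0$ elsewhere. A \emph{labelling} is a permutation $\pi=(\pi_1,\dots,\pi_n)$ of $Q^n$, and $\pi(x)$ is the \emph{label} of $x$. We describe a labelling by giving distinct labels to some configurations, the other labels being arbitrary. When $q=2$, configurations are column vectors over $\F_2$, and a \emph{hyperplane} is a linear subspace of dimension $n-1$.

\section{Complete digraph}\label{sec:complete}

Throughout this section, $f\in F(n,q)$ and $f\neq\cst,\id$. We fix a configuration $c$ with $f(c)\neq c$, and we set
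\[
s=f(c),\qquad R=\{x\in Q^n\mid x\neq s \textrm{ and } f(x)\neq s\}.
\]
We deal with the easy case $q\geq 3$ first, and then with the Boolean case.

\subsection{\boldmath Case $q\geq 3$}

\begin{lemma}\label{lem:q3}
If $q\geq 3$ and $n\geq 2$, then $K_n\in\G(f)$.
\end{lemma}

\begin{proof}
It is enough to find a labelling $\pi$ such that $h=\pi\circ f\circ\pi^{-1}$ has the following property: for each $j\in[n]$, one of $h(e_j)$ and $h(2e_j)$ differs from $h(\ZERO)$ in all components.
\begin{itemize}
\item
Case 1: $|R|\geq n$. Take distinct $a^1,\dots,a^n\in R$; none of them is $c$ or $s$. The set $S=\{c,f(a^1),\dots,f(a^n)\}$ does not contain $s$ and has at most $n+1\leq 2^n$ elements. Give them distinct labels in $\B^n$, in such a way that $c$ gets $\ZERO$ and each $a^j\in S$ gets $e_j$. Then give the label $2e_j$ to each $a^j\notin S$, and the label $\TWO$ to $s$. We obtain $h(\ZERO)=\TWO$, while $h(\pi(a^j))\in\B^n$ for all $j$.
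\item
Case 2: $|R|<n$. Then $s$ has at least $q^n-n\geq n+1$ pre-images other than itself. As $f\neq\cst$, some configuration $w$ satisfies $f(w)\neq s$. Take distinct pre-images $a^1,\dots,a^n$ of $s$ outside $\{s,f(w)\}$; none of them is $w$. Give the label $\ZERO$ to $w$, the label $e_j$ to each $a^j$, and distinct labels in $\{\ONE,\TWO\}$ to the members of $\{s,f(w)\}\setminus\{w\}$. For all $j$, the configurations $h(\ZERO)=\pi(f(w))$ and $h(e_j)=\pi(s)$ are then distinct members of $\{\ZERO,\ONE,\TWO\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{\boldmath Case $q=2$ and $n\geq 4$}

For $h\in F(n,2)$, the entries of $M(h)$ are the following sums in $\F_2$:
\[
M_{ij}(h)=\sum_{x\in\F_2^n}h_i(x)\,x_j.
\]
We show that $G(h)=K_n$ as soon as each row of $M(h)$ contains two ones (Lemma~\ref{lem:rows}), that some labelling of $f$ gives a non-zero matrix (Lemma~\ref{lem:nonzero}), and that a change of basis then puts two ones in each row (Lemma~\ref{lem:basis}).

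\begin{lemma}\label{lem:rows}
If each row of $M(h)$ contains at least two ones, then $G(h)=K_n$.
\end{lemma}

\begin{proof}
Suppose that $h_i$ does not depend on input $k$. For every $j\neq k$, the terms indexed by $x$ and $x+e_k$ in $M_{ij}(h)$ cancel. So row $i$ is zero outside column $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonzero}
There is $g\sim f$ with $M(g)\neq 0$.
\end{lemma}

\begin{proof}
We first find configurations $u,v$, necessarily distinct, such that
\[
f(u)\notin\{u,v,f(v)\}.
\]
If $R\neq\emptyset$, take $u=c$ and $v\in R$. Otherwise $f(x)=s$ for all $x\neq s$, hence $f(s)\neq s$ because $f\neq\cst$, and we take $u=s$ and $v\notin\{s,f(s)\}$.

Let $\pi$ give the labels $\ZERO,e_1,e_2$ to $u,f(u),v$ respectively, and the label $e_3$ to $f(v)$ if $f(v)\notin\{u,v\}$. We have
\[
M_{12}(\pi\circ f\circ\pi^{-1})=\sum_{x\in\F_2^n}\pi_1(f(x))\,\pi_2(x).
\]
Exchanging the labels of $u$ and $v$ leaves the function $\pi_1$ unchanged, and flips $\pi_2$ exactly at $u$ and $v$. The sum therefore changes by $\pi_1(f(u))+\pi_1(f(v))=1+0$, so it is non-zero for one of the two labellings.
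\end{proof}

\begin{lemma}\label{lem:basis}
Let $B$ be a non-zero bilinear form on $\F_2^n$, with $n\geq 4$. There is a basis $b^1,\dots,b^n$ such that each row of the matrix $\big(B(b^i,b^j)\big)_{i,j}$ contains at least two ones.
\end{lemma}

\begin{proof}
Write $x^\perp=\{y\mid B(x,y)=0\}$. If possible, choose $b^1$ with $B(b^1,b^1)=1$. If not, expanding $B(x+y,x+y)=0$ shows that $B$ is symmetric, and we choose any $b^1$ with $(b^1)^\perp\neq\F_2^n$. In both cases,
\[
H=\{x\mid B(x,b^1)=1\}
\]
is the complement of a hyperplane $H_0$.

Of the $2^{n-1}$ hyperplanes that avoid $b^1$, at least $2^{n-1}-2$ differ from both $H_0$ and $(b^1)^\perp$. Since $n\geq 4$, this is more than $2^{n-2}=|H|/2$. So one of these, say $U$, is equal to $x^\perp$ for at most one $x\in H$. As $U\neq H_0$, half of $U$ lies in $H$, and thus
\[
X=\{x\in U\cap H\mid x^\perp\neq U\}
\]
has at least $2^{n-2}-1$ elements. At most half of any subspace lies in $H$, so the span of $X$ has at least $2^{n-1}-2>|U|/2$ elements, and must be $U$. Choose a basis $b^2,\dots,b^n$ of $U$ inside $X$. Together with $b^1$, it forms a basis of $\F_2^n$.

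Consider row $i$. If $b^i\in H$, then $B(b^i,b^1)=1$, and $(b^i)^\perp$ is a hyperplane other than $U$, so $B(b^i,b^j)=1$ for some $j\geq 2$ as well. If $b^i\notin H$, then $i=1$ and $B$ is symmetric, so $B(b^1,b^j)=B(b^j,b^1)=1$ for all $j\geq 2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:complete}}]
By Lemma~\ref{lem:q3}, we may assume that $q=2$ and $n\geq 4$. Take $g$ as in Lemma~\ref{lem:nonzero}, and apply Lemma~\ref{lem:basis} to $B(x,y)=x^\T M(g)\,y$. Let $P$ be the invertible matrix with rows $(b^1)^\T,\dots,(b^n)^\T$, and let $h(x)=Pg(P^{-1}x)$. Then $h\sim f$, and the substitution $x=Py$ gives
\[
M(h)=\sum_{y\in\F_2^n}Pg(y)\,(Py)^\T=P\,M(g)\,P^\T=\big(B(b^i,b^j)\big)_{i,j}.
\]
Hence $G(h)=K_n$ by Lemma~\ref{lem:rows}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\begin{itemize}
\item
Only two pairs $(n,q)$ with $n,q\geq 2$ are outside Theorem~\ref{thm:complete}. Picard Marchetto and Richard \cite{PR21} list counterexamples for $(2,2)$, and report a computer verification of the statement for $(3,2)$. Given that verification, $(2,2)$ is the only exception.

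\item
In the Boolean case, the proof yields more than $G(h)=K_n$. If $M_{ij}(h)=1$, then the function $x_jh_i(x)$ takes the value $1$ an odd number of times, that is, it has algebraic degree $n$. So all the functions $h_i$ we construct have algebraic degree at least $n-1$. Degree $n$ cannot be required, since each $h_i$ takes the value $1$ exactly $2^{n-1}$ times when $f$ is a permutation.

\item
The second theorem of \cite{BPPR23}, which is independent of the first, gives a digraph in $\G(f)$ whose minimum in-degree is at most $5$ for $q=2$, and at most $(2+o(1))q$ in general. We do not reprove it, but we note that the deep results of Reiher and of Alon and Dubiner used for it can be avoided. Let $\mathsf{s}(m,d)$ be the least $t$ such that every sequence of $t$ elements of $\mathbb{Z}_m^d$ has $m$ terms with sum zero. It is shown in \cite[Section~3]{BPPR23} that the minimum in-degree can be made at most $n-k$ whenever $3\mathsf{s}(q^k,d)\leq q^{n-1}$, where $d=2$ for $q=2$ and $d=2q$ otherwise. Harborth's elementary inequalities (\cite{H73}; see also \cite[Section~1]{AD95}) state that
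\[
\mathsf{s}(q,d)\leq (q-1)q^d+1,\qquad \mathsf{s}(qm,d)\leq \mathsf{s}(q,d)+q\,(\mathsf{s}(m,d)-1).
\]
By induction, $\mathsf{s}(q^k,d)\leq (q^k-1)q^d+1\leq q^{k+d}$. We may thus take $k=n-5$ for $q=2$, and $k=n-2q-2$ for $q\geq 3$ (there is nothing to prove if $k\leq 0$). This gives the bounds $5$ and $2q+2$.
\end{itemize}

\end{document}
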